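\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}

\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\avg}{{\mathbb E}}
\newcommand{\Crep}{C_{\mathrm{rep}}}
\newcommand{\Cread}{C_{\mathrm{read}}}
\newcommand{\bt}{\bar\theta}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{\indent Remark}

\begin{document}

\title{Channel Dispersion and the Cost of Local Repair\\ in Capacity Approaching Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code with rate $\epsilon$ below capacity can rebuild a lost symbol from $O(\log 1/\epsilon)$ others, provided those others are intact. We determine the cost of repair when they have passed through the channel that the code was built for. Codes may be nonlinear and arbitrarily long, repair groups may overlap, and probes may be adaptive.

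For erasure channels over large alphabets, we find the exact capacity for every number $r$ of probes and every probability $\delta$ that a repair fails. For binary-input symmetric channels with dispersion $V$, and repairs that almost never return a wrong symbol, the optimal gap to capacity is asymptotically $\sqrt{V/r}\,\psi(\delta)$, where $\psi$ is an explicit Gaussian integral. Repair therefore takes $\Theta(1/\epsilon^2)$ probes, exponentially more than in an intact codeword.

For every discrete memoryless channel with a unique positive dispersion, we show that $(2+o(1))V\ln(1/\delta)/\epsilon^2$ probes are necessary and sufficient as $\epsilon$ and $\delta$ tend to zero, at any relative speed. The same holds for reading one message bit.

All of these limits are attained by disjoint local groups under a global code, with update-efficiency logarithmic in the block-length.
\end{abstract}

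\begin{IEEEkeywords}
locally recoverable codes, local decoding, channel dispersion, area theorem, distributed storage
\end{IEEEkeywords}

\section{Introduction}

A storage code has to protect the whole of the data against the failure of a constant fraction of the nodes, with as little redundancy as possible. It should also allow one node to be rebuilt, or one bit to be read, by contacting few nodes. The conflict between these two requirements is usually studied under two different failure models. The first is tested against the channel, and the second in a codeword that is almost intact.

In this paper we test both against the channel. We find that the price of locality is then set by the \emph{channel dispersion}, the quantity that governs short block codes.

\subsection{Local Repairability}

The locality of codeword symbols was introduced in \cite{gopalan}. Its cost in Shannon capacity was first examined by Mazumdar, Chandar and Wornell \cite{mcw}, who show that at gap $\epsilon$ to the capacity of the binary erasure channel (BEC) the optimal locality is $\Theta(\log 1/\epsilon)$. Mazumdar \cite{mazumdar} later found that the gap for locality $r$ and erasure probability $p$ is exactly $(1-p)^{r+1}/(r+1)$. That paper also gives bounds for other symmetric channels, and for the codes of \cite{prakash}, whose local groups correct a fixed number of erasures. Majority-logic repair under random noise is analyzed in \cite{ly}.

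A repair group of size $\Theta(\log1/\epsilon)$ survives the channel with probability only $\epsilon^{\Theta(1)}$. So we ask what rate is possible if a symbol must be repaired with probability $1-\delta$ from $r$ probes of the \emph{channel output}. One might hope to gain a great deal from overlapping repair groups, since an adaptive procedure can abandon a damaged group and try another.

Our first result is that nothing is gained. For large alphabets, and for every $r$ and $\delta$, the highest rate is achieved by disjoint Reed--Solomon groups under a global code. This is the architecture of local and global parities used in practice \cite{azure}. The resulting formula has a sharp transition. Suppose the code is designed for erasure probability $p$, and repairs take place at erasure probability $p'\le p$. The optimal number of probes is asymptotically $\ln(1/\epsilon)/D(p'\|p)$ for $p'<p$, and it is of order $1/\epsilon^2$ for $p'=p$.

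For example, take $p=0.1$ and $\epsilon=0.01$. In an intact codeword, $16$ probes suffice. For repairs that succeed $99\%$ of the time at the design point, the asymptotic formula gives about $4900$.

\subsection{Channels with Errors}

Our main results concern channels on which the decoder cannot see which symbols are damaged. Let $C$ be the capacity and $V$ the dispersion. For a binary-input symmetric channel, suppose that a repair may give up with probability $\delta$ but almost never returns a wrong symbol. We prove that the best rate is
\begin{equation}\label{eq:main1}
C-\sqrt{V/r}\;\psi(\delta)+o(1/\sqrt r).
\end{equation}
Here $\psi(\delta)=\avg\max\{Z,\Phi^{-1}(1-\delta)\}$, where $Z$ is standard normal with distribution function $\Phi$. For a general discrete memoryless channel with a unique positive dispersion, and local error probability $\delta$, we prove that the best rate is
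\begin{equation}\label{eq:main2}
C-\sqrt{V/r}\,\Big((1+o(1))\sqrt{2\ln(1/\delta)}+O(1)\Big)
\end{equation}
whenever $\ln(1/\delta)=o(r)$. This holds both for repairing a code symbol and for reading a message bit.

These formulas are local counterparts of the normal approximation \cite{strassen,ppv} and the moderate deviations theorem \cite{altug}, with the number of probes in place of the block-length. The converses do not follow from those theorems, because the probed positions need not form a block code. The set of probed positions is random, and it depends on the noise.

The closest earlier converse is due to Sahai and Grover \cite{sahai}. They bound the error probability of a message bit decoded from a fixed neighborhood, over the binary symmetric and Gaussian channels. They pass to a worse channel and apply Fano's inequality there. Close to capacity, that inequality forces only a small bit error rate, so for fixed $\delta$ the resulting bound on the neighborhood stays bounded as $\epsilon\to0$.

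We keep their change of measure, but apply it along a whole path of channels and integrate the derivative of the mutual information. This is the area theorem of \cite{ashikhmin,measson}. In \cite{kudekar} the area theorem shows that codes with a sharp threshold achieve capacity. Here it shows that a local decoder, whose threshold cannot be sharp, keeps the code away from capacity.

Asymmetric channels need a further idea, since an adaptive decoder may seek out positions that hold particular input letters. We show that near capacity it cannot do so outside a small set of positions. That step is related in spirit to the pinning lemma of \cite{montanari} and to the output statistics of good codes \cite{shamai}.

\subsection{Organization}

Section~\ref{sec:def} gives the definitions, and Section~\ref{sec:erasure} solves the erasure case. Section~\ref{sec:exist} constructs codes achieving \eqref{eq:main1} and \eqref{eq:main2}. The matching impossibility results are in Section~\ref{sec:converse}. Section~\ref{sec:conc} lists what remains open.

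\section{Definitions and Notation}\label{sec:def}

Information is measured in nats, and $h$ is the binary entropy function. A channel $W$ has finite alphabets $\cX,\cY$ and distinct rows $W_x=W(\cdot|x)$. Let $Q$ be its capacity-achieving output distribution, which we may take to be positive. Put
\begin{align*}
\imath(x;y)&=\ln\frac{W(y|x)}{Q(y)}, & D_x&=D(W_x\|Q),\\
s(x,y)&=\imath(x;y)-D_x, & V_x&=\sum_y W(y|x)s(x,y)^2 .
\end{align*}
Pairs with $W(y|x)=0$ are omitted from such sums, and $b$ is the maximum of $|s|$ over the other pairs. Recall that $D_x\le C$ for all $x$ \cite{gallager}, and that for every input distribution $\pi$,
\begin{equation}\label{eq:deficit}
C-I(\pi,W)=D(\pi W\|Q)+\sum_x\pi_x(C-D_x).
\end{equation}

We assume throughout that $V(\pi)=\sum_x\pi_xV_x$ takes the same value $V>0$ at all capacity-achieving $\pi$. Only positivity needs checking when the optimal input is unique. A channel is \emph{binary-input symmetric} (BMS) if $\cX=\{0,1\}$ and $W(y|1)=W(\bar y|0)$ for an involution $y\mapsto\bar y$.

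A code is an injective map $\phi:\{0,1\}^k\to\cX^n$, with rate $(k\ln2)/n$. The message $M$ is uniform, $X=\phi(M)$, and $Y$ is the channel output. We write $Y_{\sim i}$ for $Y$ without its $i$th coordinate. A sequence of codes is \emph{reliable} if $n\to\infty$ and the block error probability tends to zero. By Fano's inequality, its rate is at most $I(M;Y)/n+o(1)$.

\begin{definition}
A code has \emph{$(r,\delta,\eta)$-repair} if there is a randomized procedure with the following properties. Given a uniformly random position $i$, it adaptively probes at most $r$ distinct coordinates of $Y_{\sim i}$, and then either gives up or outputs a symbol. It outputs $X_i$ with probability at least $1-\delta$, and a wrong symbol with probability at most $\eta$. When $\eta=\delta$ we speak of \emph{$(r,\delta)$-repair}.

The code has \emph{$(r,\delta)$-reading} if, for a uniformly random $i\le k$, the bit $M_i$ can be found with probability at least $1-\delta$ from $r$ adaptive probes of $Y$.
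\end{definition}

Let $\Crep(r,\delta,\eta)$, $\Crep(r,\delta)$ and $\Cread(r,\delta)$ be the suprema of the rates of reliable sequences with these properties. Averaging over $i$ and $M$ only strengthens the converses. The codes of Section~\ref{sec:exist} meet the local guarantees for every index and every message.

As in \cite{mcw}, the \emph{update-efficiency} is the largest number of code symbols that change when one message bit changes. The \emph{local recoverability} is the number of other symbols needed to recover a symbol of an intact codeword.

Our constructions are concatenated codes \cite{forney}, like those of \cite{mazumdar}.

\begin{proposition}\label{prop:concat}
Fix an inner code of length $N$. Let $I_0$ be the mutual information between a uniform inner codeword and its channel output. Every rate below $I_0/N$ is achieved by reliable codes that consist of inner codewords placed side by side and have update-efficiency $O(\log n)$. If the inner codewords are labeled by $\{0,1\}^m$, each message bit can be made a bit of one label.
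\end{proposition}
\begin{IEEEproof}
Regard the inner codewords as the inputs of a memoryless channel. Random outer codes of rate below $I_0$ have exponentially small error probability. For labels in $\{0,1\}^m$, so do random cosets of binary linear codes \cite[Sec.~6.2]{gallager}, and these can be encoded systematically. Finally, as in \cite{mcw}, use independent outer blocks of length $A\log n$ for a large constant $A$, and apply the union bound.
\end{IEEEproof}

We also use the following consequence of Fano's inequality. There is a constant $K_0=K_0(|\cX|)$ such that every distribution $\pi$ on $\cX$ satisfies
\begin{equation}\label{eq:fano}
H(\pi)\le K_0\sqrt{1-\max\nolimits_x\pi_x}.
\end{equation}
Throughout, $z=\Phi^{-1}(1-\delta)$ and $\zeta=\sqrt{2\ln(1/\delta)}$. Note that
\[
\psi(\delta)=\avg(z-Z)_+=\int_0^\infty\Phi(z-u)\,du>0 .
\]

\section{Erasure channels}\label{sec:erasure}

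The erasure channel shows the method in its simplest form. A procedure that works at one erasure probability must still work some of the time at larger ones. Each such success exposes redundancy among the received symbols, and the area theorem converts this redundancy into lost rate.

\begin{theorem}\label{thm:erasure}
Let $0<p'\le p<1$, and let $q\ge r+1$ be a prime power. For $-1\le\ell\le r$, put
\begin{align*}
\delta_\ell&=\Pr(\Bin(r,p')>\ell),\\
\epsilon_\ell&=\frac{\avg\,(\ell+1-\Bin(r+1,p))_+}{r+1}.
\end{align*}
Consider $q$-ary codes that are reliable at erasure probability $p$ and have $(r,\delta,0)$-repair at erasure probability $p'$. The supremum of their rates is $(1-p-\epsilon(\delta))\ln q$, where $\epsilon(\cdot)$ interpolates linearly between the points $(\delta_\ell,\epsilon_\ell)$. The upper bound holds for every $q\ge2$.
\end{theorem}
\begin{IEEEproof}
First let $\delta=\delta_\ell$. Let $\sigma(x)$ be the probability that the repair succeeds at erasure probability $x\in[p',1)$. It is never wrong there, since it is never wrong at $p'$.

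Pad the procedure with dummy uses of the channel so that it makes exactly $r$ probes. The number $B$ of erasures it sees has law $\Bin(r,x)$, however the probes are chosen. The likelihood ratio of the whole experiment at $x$ against $p'$ is a nondecreasing function of $B$. Since $\sigma(p')\ge\Pr(\Bin(r,p')\le\ell)$, the Neyman--Pearson lemma gives
\[
\sigma(x)\ge\Pr(\Bin(r,x)\le\ell).
\]

The mutual information $I(X;Y)$ is affine in the erasure probability of position $i$, with slope $-H(X_i|Y_{\sim i})$. Moreover, $\sum_iH(X_i|Y_{\sim i})\le n(1-\sigma(x))\ln q$ when all erasure probabilities equal $x$. Hence, at erasure probability $p$,
\[
\frac{I(X;Y)}{n\ln q}\le\int_p^1(1-\sigma(x))\,dx\le1-p-\epsilon_\ell .
\]
The last step holds because $\avg(\ell+1-\Bin(r+1,x))_+$ vanishes at $x=1$ and has derivative $-(r+1)\Pr(\Bin(r,x)\le\ell)$. For intermediate $\delta$, the optimal test is a mixture of two consecutive thresholds, which gives the interpolated bound.

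For achievability, use an $[r+1,r-\ell]$ Reed--Solomon code in Proposition~\ref{prop:concat}. A symbol is repaired whenever at most $\ell$ of the other $r$ symbols in its group are erased, and
\begin{align*}
I_0/\ln q&=\avg\min\{r-\ell,\;r+1-\Bin(r+1,p)\}\\
&=(r+1)(1-p-\epsilon_\ell).
\end{align*}
Time sharing gives the intermediate points.
\end{IEEEproof}

The case $\ell=0$ gives the gap $(1-p)^{r+1}/(r+1)$ of \cite{mazumdar}. Letting $\ell$ grow gives the transition described in the introduction.

\begin{corollary}
Fix $p'$, $p$ and $0<\delta<1$. Over sufficiently large alphabets, the least $r$ that permits rate $(1-p-\epsilon)\ln q$ satisfies, as $\epsilon\to0$,
\[
r\sim\begin{cases}\ln(1/\epsilon)/D(p'\|p),&p'<p,\\[2pt]
p(1-p)\,\psi(\delta)^2/\epsilon^2,&p'=p.\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
The relevant thresholds are $\ell=rp'+z\sqrt{rp'(1-p')}+o(\sqrt r)$. If $p'<p$, then $\epsilon_\ell$ is within a factor $r+1$ of $\Pr(\Bin(r+1,p)\le\ell)=e^{-rD(p'\|p)+o(r)}$. If $p'=p$, the central limit theorem gives $\epsilon_\ell\sim\sqrt{p(1-p)/r}\;\avg(z-Z)_+$.
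\end{IEEEproof}

\section{Existence of good codes}\label{sec:exist}

On a general channel we use a random inner code with threshold decoding. A group that cannot be decoded locally still carries almost all of its information, and the outer code makes use of it. For this reason local failures cost only $O(1/\sqrt r)$ in rate, even when $\delta$ is constant.

Let $N=r+1$ and $B=24(N+1)$. For words $x,y$ of length $N$ and $0\le j\le N$, let $\imath_j(x;y)=\sum_{l\ne j}\imath(x_l;y_l)$, so that $\imath_0$ is the full sum.

\begin{lemma}\label{lem:inner}
Let $P$ be a distribution on $\cX^N$ and let $P(\cG)\ge3/4$. Suppose that $\avg\, e^{\imath_j(X';Y)}\le3$ for all $j$, where $X,X'$ are independent with law $P$ and $Y$ is the output for $X$. Given $\tau$ and $\eta$, let $m=\lfloor(\tau-\ln(B/\eta))/\ln2\rfloor\ge1$. Then there is an inner code of $2^m$ words from $\cG$ with the following properties.
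\begin{enumerate}
\item For each $j\ge1$ there is a decoder that uses only $Y_{\sim j}$. For every codeword $x$, it returns a wrong label with probability at most $\eta$, and the right label with probability at least $1-\eta-\Pr(\imath_j(x;Y)\le\tau\mid x)$.
\item With a uniform codeword as input,
\[
I_0\ge\avg\min\{m\ln2,\imath_0(X;Y)\}-\ln(1+B).
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Draw $2^{m+1}$ independent words from $P$. When one of them, $x$, is sent, let $A_j$ be the sum of $e^{\imath_j(x';Y)}$ over the other words $x'$. Call $x$ good if $x\in\cG$ and $\sum_j\avg A_j\le B2^m$, where the expectation is over the channel only. By Markov's inequality each word is good with probability at least $1/2$. So some draw contains $2^m$ good words. We keep only these, which can only decrease each $A_j$.

The decoder returns the label of the unique word with $\imath_j>\tau$, and gives up if there is no such unique word. Some wrong word passes the threshold with probability at most $B2^me^{-\tau}\le\eta$. This proves the first claim.

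The equivocation of the label is
\[
\avg\ln(1+A_0e^{-\imath_0})\le\avg\ln(1+2^{-m}A_0)+\avg(m\ln2-\imath_0)_+ .
\]
Jensen's inequality now gives the second claim.
\end{IEEEproof}

In our applications the success probability in the first claim is positive, so the words are distinct.

\begin{theorem}\label{thm:exist}
The following bounds are achieved by codes with update-efficiency $O(\log n)$.
\begin{enumerate}
\item Let $W$ be a BMS channel and fix $0<\delta<1$. If $r\to\infty$, $\eta\to0$ and $\ln(1/\eta)=o(\sqrt r)$, then
\[
\Crep(r,\delta,\eta)\ge C-\sqrt{V/r}\,\psi(\delta)-o(1/\sqrt r).
\]
These codes also have local recoverability $O(\log r)$.
\item For general $W$ there is a constant $K$ such that, if $\delta\le1/2$ and $\zeta^2/r\to0$, both $\Crep(r,\delta)$ and $\Cread(r,\delta)$ are at least
\[
C-\sqrt{V/r}\,\big((1+o(1))\zeta+K\big).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
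Fix $\gamma>0$. In each part we combine Lemma~\ref{lem:inner} with Proposition~\ref{prop:concat}, and let $\gamma\to0$ at the end.

1) Put $t(y)=(W(y|0)-W(y|1))/(2Q(y))$ and $\rho=\avg_Qt^2$. Then $\avg_Qt=0$, and $\rho<1$ because $V>0$. Choose $g\ge2$ with $g=O(\log N)$ and $\rho^g\le1/N$. Split the $N$ positions into sets with sizes between $g$ and $2g$. Let $\cG$ consist of the words with even parity on each set, and let $P$ be uniform on $\cG$. This gives the local recoverability.

On each set, the output law has density $1+\prod_lt(y_l)$ with respect to the product of copies of $Q$. The density is $1$ if a position is deleted. Hence $\avg e^{\imath_j(X';Y)}\le(1+\rho^g)^N\le3$.

Take $\tau=rC-(z+\gamma)\sqrt{rV}$. For every input word, the terms $\imath(x_l;Y_l)$ are i.i.d.\ with mean $C$ and variance $V$. So $\Pr(\imath_j\le\tau)\to\Phi(-z-\gamma)<\delta$. Since $m\ln2=\tau-o(\sqrt r)$, the central limit theorem also gives
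\[
I_0\ge rC-\sqrt{rV}\,\avg\max\{z+\gamma,Z\}-o(\sqrt r).
\]

2) Let $P$ be the $N$-fold product of a capacity-achieving input, so that $\avg e^{\imath_j(X';Y)}=1$. Let $\cG$ consist of the words in its support with $\sum_lV_{x_l}\le N(V+\gamma)$. For these words each $\imath(x_l;Y_l)$ has mean $C$.

Take $\eta=\delta/2$ and $\tau=rC-(\zeta+1)\sqrt{r(V+2\gamma)}$. When $\zeta^2/r$ is small, Bernstein's inequality gives
\[
\Pr(\imath_j\le\tau\mid x)\le e^{-(\zeta+1)^2/2}\le\delta/2.
\]
So the label of a group, and with it any of its symbols or message bits, is found with probability at least $1-\delta$. Finally, $m\ln2=\tau-o(\zeta\sqrt r)$ and $\avg(m\ln2-\imath_0)_+\le\sqrt{N(V+\gamma)}$. Therefore $I_0\ge\tau-o(\zeta\sqrt r)-O(\sqrt r)$.
\end{IEEEproof}

The first family has local recoverability $O(\log1/\epsilon)$ at gap $\epsilon$. It thus keeps both guarantees of the codes in \cite{mcw}.

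\section{Impossibility results}\label{sec:converse}

In this section we show that both parts of Theorem~\ref{thm:exist} are tight. The bounds apply to $I(M;Y)/n$, and their error terms are uniform over all codes and all block-lengths.

We deform the channel along the path
\[
W_\theta(y|x)=W(y|x)\big(1-\theta s(x,y)\big),\qquad0\le\theta\le\frac1{2b}.
\]
Define $G_\theta(\pi)=-\frac{d}{d\theta}I(\pi,W_\theta)$.

\begin{lemma}\label{lem:path}
The following statements hold.
\begin{enumerate}
\item The capacity of $W_\theta$ is at most $C-\theta V+o(\theta)$.
\item $G_\theta(\pi)$ is jointly continuous. It is at most $2b$ times the equivocation of an input with law $\pi$ given its output under $W_\theta$.
\item Let $X_J=(X_j)_{j\in J}$ have any law, and let $Y_J$ be its output under $W_\theta$. If $\pi_j$ is the law of $X_j$ given $Y_{J\setminus\{j\}}$, then
\[
-\frac{d}{d\theta}I(X_J;Y_J)=\sum_{j\in J}\avg\, G_\theta(\pi_j)\le2b\sum_{j\in J}H(X_j|Y_J).
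\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We have $D(W_\theta(\cdot|x)\|Q)=D_x-\theta V_x+O(\theta^2)$. Hence $I(\pi,W_\theta)\le C-\theta V(\pi)+O(\theta^2)$. As $\theta\to0$, every limit point of the maximizing inputs achieves the capacity of $W$. This proves the first claim.

Let $\pi_\theta(x|y)$ be the posterior under $W_\theta$. Since $\sum_yW(y|x)s(x,y)=0$, differentiation gives
\begin{equation}\label{eq:G}
G_\theta(\pi)=\sum_{x,y}\pi_xW(y|x)s(x,y)\ln\pi_\theta(x|y).
\end{equation}
Each term is $O(\pi_x\ln(2/\pi_x))$, so continuity extends to the boundary of the simplex. The bound follows from $|s|\le b$ and $W\le2W_\theta$.

For the third claim, give each position its own parameter. In
\[
I(X_J;Y_J)=I(X_J;Y_{J\setminus\{j\}})+\avg\, I(\pi_j,W_{\theta_j}),
\]
the parameter $\theta_j$ appears only where shown. Now sum the partial derivatives.
\end{IEEEproof}

\subsection{Impossibility result for symmetric channels}

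Along the path, capacity falls at rate $V$. A position that can be repaired from the others contributes almost nothing to the fall in $I(X;Y)$. If no other position contributes more than $V$, then $I(X;Y)/n$ falls more slowly than capacity, and so it must have started lower.

\begin{theorem}\label{thm:bms}
Let $W$ be a BMS channel and fix $0<\delta<1$. As $r\to\infty$ and $\eta\to0$, every code with $(r,\delta,\eta)$-repair satisfies
\[
I(M;Y)/n\le C-\sqrt{V/r}\,\psi(\delta)+o(1/\sqrt r).
\]
\end{theorem}

We first bound the contribution of a single position.

\begin{lemma}\label{lem:slope}
For a BMS channel, $G_0(\pi)\le V$ for every $\pi$.
\end{lemma}
\begin{IEEEproof}
Each $W_\theta$ is a BMS channel. Under a uniform input, let $Q_\theta$ be its output law. Let $a_\theta(y)$ be the posterior probability of the input that is less likely under $W$. Write $a=a_0\in[0,1/2]$, $c=\ln2-h$, and $t*a=t(1-a)+(1-t)a$. From the definition of $W_\theta$,
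\begin{align*}
Q_\theta&=Q\,\big(1-\theta(c(a)-C)\big),\\
\frac{da_\theta}{d\theta}\Big|_{\theta=0}&=a(1-a)\ln\frac{1-a}{a}\ge0,
\end{align*}
and $C=\avg_Qc(a)$. Let $\pi=(1-t,t)$ and let $\pi^*$ be uniform. Decomposing $W_\theta$ into binary symmetric channels gives
\[
I(\pi^*,W_\theta)-I(\pi,W_\theta)=\sum_yQ_\theta(y)\,c(t*a_\theta(y)).
\]

Differentiate the right side at $\theta=0$. Both $c(a)$ and $c(t*a)$ are nonincreasing in $a$ on $[0,1/2]$. So the change in $Q_\theta$ contributes $-\Cov_Q(c(a),c(t*a))\le0$, and the change in $a_\theta$ also contributes a nonpositive amount. Hence $G_0(\pi)\le G_0(\pi^*)$, which equals $V$ by \eqref{eq:G}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bms}]
Fix $u_0>0$, and let $\theta=u/\sqrt{rV}$ with $0<u\le u_0$. Run the repair procedure over $W_\theta$, padded to exactly $r$ probes. Let $\sigma(u)$ and $\omega(u)$ be the probabilities of a right and a wrong output.

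The log-likelihood ratio of this experiment against the one over $W$ is $\Lambda=\sum\ln(1-\theta s(X_j,Y_j))$, summed over the probes. By symmetry, the law of each term does not depend on $X_j$. The terms are therefore i.i.d., whatever positions are probed. By the central limit theorem, $\Lambda$ tends to a normal law with variance $u^2$. Its limiting mean is $-u^2/2$ under $W$ and $u^2/2$ under $W_\theta$. The Neyman--Pearson lemma and the Cauchy--Schwarz inequality give, respectively,
\[
\sigma(u)\ge\Phi(z-u)-o(1),\quad
\omega(u)\le\sqrt{\eta(1+\theta^2V)^r}=o(1).
\]

Let $\pi_i$ be the law of $X_i$ given $Y_{\sim i}$ under $W_\theta$. When the procedure gives up, we use $G_\theta(\pi_i)\le V+o(1)$, which follows from Lemma~\ref{lem:slope} and uniform continuity. When it answers, we use $G_\theta(\pi_i)\le2bH(\pi_i)$. Given $Y_{\sim i}$ and the coins, an answer is wrong with probability at least $1-\max_x\pi_i(x)$. By \eqref{eq:fano} and Jensen's inequality,
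\[
\frac1n\sum_i\avg\, G_\theta(\pi_i)\le V(1-\sigma(u))+2bK_0\sqrt{\omega(u)}+o(1).
\]

Integrate up to $\theta_0=u_0/\sqrt{rV}$. By Lemma~\ref{lem:path} and dominated convergence,
\begin{align*}
\frac{I(M;Y)}n&\le C-\theta_0V+o(1/\sqrt r)\\
&\qquad+\sqrt{V/r}\int_0^{u_0}(1-\Phi(z-u))\,du\\
&=C-\sqrt{V/r}\int_0^{u_0}\Phi(z-u)\,du+o(1/\sqrt r).
\end{align*}
Since $u_0$ is arbitrary, the theorem follows.
\end{IEEEproof}

\begin{remark}
The order $1/\epsilon^2$ is also necessary for the \emph{expected} number of probes. If that expectation is $\bar r$, stop the procedure after $\lceil2\bar r/(1-\delta)\rceil$ probes. It still succeeds with probability at least $(1-\delta)/2$, and Theorem~\ref{thm:bms} applies.
\end{remark}

\subsection{Impossibility result for general channels}

We now drop symmetry, allow all local failures to be undetected, and treat reading as well as repair.

\begin{theorem}\label{thm:general}
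There is a constant $K=K(W)$ such that, if $\delta\le1/2$ and $\zeta^2/r\to0$, every code with $(r,\delta)$-repair or $(r,\delta)$-reading satisfies
\[
I(M;Y)/n\le C-\sqrt{V/r}\,\big((1-o(1))\zeta-K\big).
\]
\end{theorem}

To handle reading, we need to know that estimating most message bits determines most code symbols. This is not obvious, since one wrong message bit may change the entire codeword. The next lemma shows that it holds for every encoder.

\begin{lemma}\label{lem:replica}
There is a constant $K_1=K_1(W)$ such that the following holds for all small $\theta$. Let $M$ have any law on $\{0,1\}^k$, let $X=\phi(M)$, and let $Y_J$ be the output of $W_\theta$ on a set $J$ of positions. Suppose that a uniformly chosen symbol of $X$, or a uniformly chosen bit of $M$, can be estimated from $Y_J$ with error probability $e$. Then
\[
\sum_{j\in J}H(X_j|Y_J)\le K_1n\,e^{1/4}.
\]
\end{lemma}
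\begin{IEEEproof}
For symbols of $X$ this follows from \eqref{eq:fano} and Jensen's inequality.

For bits of $M$, draw $M'$ from the posterior given $Y_J$, conditionally independently of $M$, and put $X'=\phi(M')$. The estimator has error probability $e$ for $M'$ as well. So $M$ and $M'$ differ in at most $2ek$ bits on average. Since $h(v)\le2\sqrt v$, we get $H(M'|M)\le2k\sqrt{2e}$.

The outputs are independent given $M$, and $Y_j$ depends on $M$ only through $X_j$. Hence
\[
H(M'|M)\ge I(M';Y_J|M)\ge\sum_{j\in J}I(X'_j;Y_j|X_j).
\]
Fix $j$, and let $\nu_{xx'}$ be the law of $Y_j$ given $(X_j,X_j')=(x,x')$. Then $I(X'_j;Y_j|X_j)$ is the average of $D(\nu_{xx'}\|W_\theta(\cdot|x))$. By exchangeability, $(x,x')$ and $(x',x)$ are equally likely, and $\nu_{xx'}=\nu_{x'x}$. For small $\theta$, distinct rows of $W_\theta$ are at $\ell_1$ distance at least some $d=d(W)>0$. Pinsker's inequality and the triangle inequality give
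\[
I(X'_j;Y_j|X_j)\ge\frac{d^2}8\Pr(X_j\ne X'_j).
\]
Since $k\le n\log_2|\cX|$, it follows that $\sum_{j\in J}\Pr(X_j\ne X_j')=O(n\sqrt e)$.

Finally, $1-\max_x\pi_x\le1-\sum_x\pi_x^2$ for every $\pi$. So \eqref{eq:fano} gives $H(X_j|Y_J)\le K_0\sqrt{\Pr(X_j\ne X'_j)}$, and the Cauchy--Schwarz inequality completes the proof.
\end{IEEEproof}

The remaining difficulty is that a probe of the letter $x$ contributes about $\theta^2V_x$ to the variance of the log-likelihood ratio. A procedure that finds letters with large $V_x$ can detect the deformation too early. To prevent this, we first make many trial runs of the procedure, and leave the channel unchanged at the positions they touch. We then show that the other positions probed by a further run have the typical composition.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}]
Write $I(M;Y)=n(C-\epsilon)$. Fix $\gamma>0$ and put
\[
V'=V+3\gamma,\quad\bt=\frac{\zeta}{\sqrt{rV'}},\quad\kappa=b\bt,\quad\beta=\sqrt{\bt}.
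\]
Then $\bt\to0$ and $r\to\infty$. It suffices to prove
\begin{equation}\label{eq:goal}
\epsilon\ge\bt V-K_2/\sqrt r-o(\bt),
\end{equation}
with $K_2$ depending only on $W$. We may assume that $\epsilon\le\bt V$.

\emph{Step 1: Trial runs.} Let $Y_j^+$ consist of $Y_j$ and, independently with probability $\kappa$, the value $X_j$. This channel $W^+$ satisfies
\[
I(\pi,W^+)\le I(\pi,W)+\kappa\ln|\cX|.
\]
For $\theta\le\bt$, an output of $W_\theta$ can be simulated from $Y_j^+$. Return $Y_j$ if $X_j$ is not shown. Otherwise, draw from the distribution $W(y|X_j)(1-\theta s(X_j,y)/\kappa)$.

An observer runs the procedure $\mu=\lceil\beta n/r\rceil$ times. Each run has its own random index, its own coins, and its own $\theta$, uniform on $[0,\bt]$. If a probed position $j$ was opened in an earlier run, the answer is $Y_j$. Otherwise the probe is \emph{fresh}: the observer opens the position by looking at $Y_j^+$, and answers with a simulated output of $W_\theta$. After the last run, the observer opens all remaining positions in order.

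Let $L$ be independent and uniform on $\{1,\dots,\mu\}$. Let $T$ consist of $L$ and the complete record of the runs before run $L$. Let $S$ be the set of positions that these runs opened, so that $|S|\le\beta n$.

Define the hybrid output $Y^\theta$ to equal $Y$ on $S$, and to be a new output of $W_\theta$ elsewhere. Let $P_\theta$ be the joint law of $(M,T)$ and a new run of the procedure on $Y^\theta$. Its probes outside $S$ are again called fresh. Given $(M,T)$, the unopened outputs are still independent with their original laws. This has two consequences.
\begin{itemize}
\item $(M,Y^0)$ has the law of $(M,Y)$. So the procedure fails with probability at most $\delta$ under $P_0$.
\item Run $L$ of the observer has law $P_\theta$, with $\theta$ uniform on $[0,\bt]$.
\end{itemize}

\emph{Step 2: Fresh probes have the typical composition.} Let $U$ be the sum of $V_{X_j}$ over the fresh probes of a run. Put $\xi(\theta)=P_\theta(U>r(V+2\gamma))$. We claim that
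\begin{equation}\label{eq:xi}
\frac1{\bt}\int_0^{\bt}\xi(\theta)\,d\theta=o(1).
\end{equation}

Let $j_1,\dots,j_n$ be the positions in the order in which they are opened. Let $\cF_t$ be generated by $Y^+_{j_1},\dots,Y^+_{j_t}$ and all of the observer's random choices, including $L$. Let $\pi_t$ be the law of $X_{j_t}$ given $\cF_{t-1}$. By the chain rule,
\[
\sum_t\avg\, I(\pi_t,W^+)=I(M;Y^+)\ge n(C-\epsilon).
\]
Hence $\sum_t\avg[C-I(\pi_t,W)]=O(n\bt)$, and every term of this sum is nonnegative.

Let $F$ be the set of times of the fresh probes in run $L$. The event $\{t\in F\}$ lies in $\cF_{t-1}$. Since $L$ is uniform and independent of the runs,
\[
\Delta:=\avg\sum_{t\in F}\big[C-I(\pi_t,W)\big]=O(n\bt/\mu)=O(r\beta)=o(r).
\]
By \eqref{eq:deficit}, Pinsker's inequality and the Cauchy--Schwarz inequality,
\begin{gather*}
\avg\sum_{t\in F}(C-D_{X_{j_t}})\le\Delta,\\
\avg\Big\|\sum_{t\in F}(\pi_tW-Q)\Big\|_1\le\sqrt{2r\Delta}.
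\end{gather*}

Let $\mathbf 1_y$ be the point mass at $y$. The vectors $\mathbf 1_{Y_{j_t}}-\pi_tW$ are martingale differences for $(\cF_t)$. The vectors $\mathbf 1_{Y_{j_t}}-W_{X_{j_t}}$ are martingale differences once $M$ is added to the filtration. As $|F|\le r$, both sums over $F$ have expected norm $O(\sqrt r)$. Therefore
\[
R:=\Big\|\sum_{t\in F}(W_{X_{j_t}}-Q)\Big\|_1+\sum_{t\in F}(C-D_{X_{j_t}})
\]
satisfies $\avg R=o(r)$.

The function $\Gamma(\pi)=\|\pi W-Q\|_1+\sum_x\pi_x(C-D_x)$ is continuous and nonnegative. By \eqref{eq:deficit}, it vanishes only at capacity-achieving inputs. By compactness, there is a constant $A=A(W,\gamma)$ such that $V(\pi)\le V+\gamma+A\Gamma(\pi)$ for all $\pi$. Applying this to the empirical distribution of $(X_{j_t})_{t\in F}$ gives $U\le r(V+\gamma)+AR$ in run $L$. Markov's inequality proves \eqref{eq:xi}.

\emph{Step 3: Change of measure.} Fix $0<\theta<\bt$ and put $\alpha=\bt/\theta>1$. The ratio $e^\Lambda=dP_\theta/dP_0$ is the product of $1-\theta s(X_j,Y_j)$ over the fresh probes. Since $\alpha\theta=\bt\to0$, Taylor's theorem gives, uniformly in $\theta$ and $x$,
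\begin{multline*}
\sum_yW(y|x)(1-\theta s(x,y))^\alpha\\
\le\exp\Big(\tfrac12(1+O(\bt))\,\alpha(\alpha-1)\theta^2V_x\Big).
\end{multline*}
Apply this one probe at a time, conditionally on $(M,T)$. It shows that $\exp(\alpha\Lambda-\frac12(1+O(\bt))\alpha(\alpha-1)\theta^2U)$ has $P_0$-expectation at most $1$.

Let $\cE$ be the event that the procedure fails and $U\le r(V+2\gamma)$. For small $\bt$ we obtain
\[
\avg_0\big[e^{\alpha\Lambda};\cE\big]\le e^{\alpha(\alpha-1)\theta^2rV'/2}=e^{\zeta^2(\alpha-1)/(2\alpha)}.
\]
Also $P_0(\cE)\le\delta=e^{-\zeta^2/2}$. By H\"older's inequality,
\[
P_\theta(\cE)\le P_0(\cE)^{1-1/\alpha}\,\avg_0\big[e^{\alpha\Lambda};\cE\big]^{1/\alpha}\le e^{-\zeta^2(1-1/\alpha)^2/2}.
\]
So the failure probability $\delta(\theta)$ under $P_\theta$ satisfies
\begin{equation}\label{eq:err}
\delta(\theta)\le e^{-\zeta^2(1-\theta/\bt)^2/2}+\xi(\theta).
\end{equation}

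\emph{Step 4: Integration.} Let $f(\theta)=I(M;T,Y^\theta)$. Then $f(0)\ge n(C-\epsilon)$. The chain rule gives $I(M;T)\le(C+\kappa\ln|\cX|)\,\avg|S|$. Given $T$, each position outside $S$ contributes at most the capacity of $W_\theta$. Since $|S|\le\beta n=o(n)$, Lemma~\ref{lem:path} yields
\[
f(\bt)\le n\big(C-\bt V+o(\bt)\big).
\]

The law of $(M,T)$ does not depend on $\theta$. Condition on $T$, and apply Lemmas~\ref{lem:path} and~\ref{lem:replica} with $J$ the complement of $S$. Averaging over $T$ with Jensen's inequality gives $-f'(\theta)\le2bK_1n\,\delta(\theta)^{1/4}$. By \eqref{eq:xi} and \eqref{eq:err},
\[
\int_0^{\bt}\delta(\theta)^{1/4}d\theta\le\frac{\sqrt{2\pi}\,\bt}{\zeta}+o(\bt)\le\sqrt{\frac{2\pi}{rV}}+o(\bt).
\]
Comparing $f(0)$ with $f(\bt)$ proves \eqref{eq:goal}. Letting $\gamma\to0$ completes the proof.
\end{IEEEproof}

Theorems~\ref{thm:exist}, \ref{thm:bms} and~\ref{thm:general} establish \eqref{eq:main1} and \eqref{eq:main2}. The capacities are nondecreasing in $r$, so evaluating \eqref{eq:main2} at $r\sim(1\pm\gamma)V\zeta^2/\epsilon^2$ gives the following statement.

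\begin{corollary}
As $\epsilon,\delta\to0$, the least $r$ for which reliable codes of rate $C-\epsilon$ can have $(r,\delta)$-repair is
\[
(2+o(1))\,\frac{V\ln(1/\delta)}{\epsilon^2}.
\]
The same holds for $(r,\delta)$-reading.
\end{corollary}

\begin{remark}
The constant $K$ cannot be removed from Theorem~\ref{thm:general}, and \eqref{eq:main1} does not extend to all channels. Let $W$ act as a binary symmetric channel with crossover probability in $(0,1/2)$ on $\{0,1\}$, and transmit two further letters $2,3$ without noise. Then $V>0$, and the optimal input gives $\{0,1\}$ mass below $1/2$.

Label the classes $\{0,1\},\{2\},\{3\}$ by the residues modulo $3$. In each group of $r+1$ positions, let two noiseless letters record the sum of the labels in the other positions. On those other positions, use a capacity-approaching code of constant composition. Every noiseless letter can then be repaired with certainty, so $\Crep(r,1/2,0)\ge C-2C/(r+1)$.
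\end{remark}

\section{Concluding Remarks}\label{sec:conc}

On a binary-input symmetric channel, a single family of codes at gap $\epsilon$ to capacity has update-efficiency $O(\log n)$, repairs an intact codeword with $O(\log1/\epsilon)$ probes, and repairs a noisy one with the asymptotically optimal $V\psi(\delta)^2/\epsilon^2$ probes. The converses make no assumption about structure. They therefore also bound the number of received symbols used by a windowed decoder, or by message passing with a limited number of iterations.

Several questions remain. For general channels and fixed $\delta$, we have determined the coefficient of $1/\sqrt r$ only up to an additive constant. The same is true for reading, even on symmetric channels. Channels whose optimal inputs have different dispersions are not covered. Finally, the codes of Section~\ref{sec:exist} are random, and we do not know whether the same second-order term can be attained with local decoding in time polynomial in $r$.

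\end{document}
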